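\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}

\title{\textbf{A short proof of the almost preservation of the low modes for the nonlinear quantum harmonic oscillator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
Abou Khalil proved that, for the nonlinear quantum harmonic oscillator on $\R$ with a non-resonant potential, small solutions in the energy space almost preserve their low actions over polynomially long times. We give a short proof. The cohomological equation is solved by one integral along the linear flow, and this yields polynomial almost conserved quantities on the whole energy space. No eigenfunction estimate, truncation of the equation or change of variables is needed, and the loss $\varepsilon^{-\nu}$ of the original bound disappears. A second short argument shows that the non-resonance condition holds almost surely, whatever the size of the potential.
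\end{abstract}

\tableofcontents

\section{Introduction}

Near an elliptic equilibrium, a confined Hamiltonian partial differential equation behaves like an infinite family of weakly coupled oscillators. When their frequencies are non-resonant, these oscillators should exchange energy very slowly. The classical results of this type require very smooth solutions \cite{BG06,GIP}. Bernier and Gr\'ebert \cite{BG} showed that, under a stronger non-resonance condition, the low modes can be controlled in the energy space, and Abou Khalil \cite{AK} obtained such a result for the quantum harmonic oscillator with a multiplicative potential.

This article gives a simpler proof of the results of \cite{AK}. Besides non-resonance and the conservation laws, the stability estimate uses only two facts: the energy space is an algebra, and the linear flow acts on it by isometries.

\subsection{The model}

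Let $p\geq1$ be an integer, $V$ a bounded real potential and $T=-\partial_{xx}+x^2$. We consider
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu=(T+V)u\pm|u|^{2p}u,\qquad u(0)=u^{(0)}\in\Hh^1,
\end{equation}
where $\Hh^s=\{u\in H^s(\R):\langle x\rangle^su\in L^2(\R)\}$ carries its natural norm. We denote by $\Lambda_j=\Lambda_j(V)$, $j\geq1$, the eigenvalues of $T+V$ in increasing order, and by $\psi_j=\psi_{j,V}$ its real normalized eigenfunctions. For $V=0$, these are the numbers $2j-1$ and the Hermite functions $h_j$.

For a finitely supported sequence of integers $\sigma=(\sigma_j)_{j\geq1}$, set $\sigma\cdot\Lambda=\sum\sigma_j\Lambda_j$ and $|\sigma|_1=\sum|\sigma_j|$. In this notation, Definition 1.1 of \cite{AK} reads as follows.

\begin{defi}\label{def:nr}
The frequencies are \emph{strongly $N,K$ non-resonant} if there is $\beta>0$ such that
\[
|\sigma|_1\leq K\quad\text{and}\quad(\sigma_1,\dots,\sigma_N)\neq0\quad\Longrightarrow\quad|\sigma\cdot\Lambda|\geq\beta .
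\]
\end{defi}

\subsection{Main results and comments}

The actions are $I_j(u)=|u_j|^2$, where $u_j=\int_\R u\psi_j\,\dd x$.

\begin{thm}\label{thm:main}
Let $N,r\geq1$ be integers, $m=\lceil r/p\rceil$ and $V\in L^\infty(\R;\R)$. Assume that the frequencies are strongly $N,2pm+2$ non-resonant, which is the case if they are strongly $N,2r+2p$ non-resonant. Then there are $\varepsilon_0>0$, depending only on $p$ and on a bound for $\|V\|_{L^\infty}$, and $C=C(p,N,r,V)$ with the following property. If $\varepsilon:=\|u^{(0)}\|_{\Hh^1}\leq\varepsilon_0$, the solution of \eqref{NLS} is global, and
\[
\big||u_j(t)|^2-|u_j(0)|^2\big|\leq C\varepsilon^{2p+2}\qquad\text{for }|t|\leq\varepsilon^{-2r}\text{ and }1\leq j\leq N.
\]
\end{thm}

For the random potentials of \cite{AK}, the hypothesis holds at all orders.

\begin{thm}\label{thm:nr}
Let $(g_k)_{k\geq1}$ be independent standard real Gaussian variables, let $a_k>0$ satisfy $\sum k^3a_k^2<\infty$, and set
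\[
V(x)=\sum_{k\geq1}g_ka_kh_k(x\sqrt2).
\]
Almost surely, $V\in\Hh^1\cap\cC^2$ and the frequencies are strongly $N,K$ non-resonant for all $N,K\geq1$. In particular, the conclusion of Theorem \ref{thm:main} almost surely holds for all $N$ and $r$.
\end{thm}

\noindent\textbf{Comments regarding the main results.}

\noindent-- Theorem 1.2 of \cite{AK} assumes $V\in\Hh^1\cap\cC^2$ and gives the bound $C\varepsilon^{2p+2-\nu}$ for $\nu>0$. Here $V$ is only bounded and $\nu=0$. Since $\Hh^1\subset L^\infty$, the threshold $\varepsilon_0$ can be chosen in terms of $\|V\|_{\Hh^1}$, as it is there.

\noindent-- One index in the statement of \cite[Theorem 1.2]{AK} has to be corrected. It asks for strong $N,r$ non-resonance, while its proof divides by combinations of up to $2r+2p$ frequencies (Step 2 of the proof of Theorem 4.1 there). With the index $r$ taken literally the statement is false, as Appendix \ref{app} shows. Our hypothesis is implied by the one used in that proof. For the potentials of Theorem \ref{thm:nr} the distinction plays no role.

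\noindent-- Theorem 1.3 of \cite{AK} requires $\|V\|_{\Hh^1}\lesssim_KN^{-1/6}$. Theorem \ref{thm:nr} removes this restriction, so a single potential serves for every number of modes.

\medskip
\noindent\textbf{Literature and related results.}
For the harmonic oscillator, stability in high regularity was proved in \cite{GIP}. The strong non-resonance condition, and the idea of normalizing only with respect to the low actions, are due to Bernier and Gr\'ebert \cite{BG}. They were developed in \cite{BGRi,AK,BGRo,AKB}. These works solve the cohomological equation monomial by monomial, and therefore measure polynomials through their coefficients. In \cite{AK}, which contains the only earlier proof we know for \eqref{NLS}, this leads to two norms, multilinear estimates with logarithmic losses and a frequency truncation. The flows and remainders of the normal form are then estimated in terms of the truncation.

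The tools that replace these steps are known in other settings. Inverting a derivation outside a spectral gap with an integrable kernel goes back to H.~Bohr's inequality for almost periodic functions. It was used for operator equations by Bhatia, Davis and McIntosh \cite{BDM}, and in the quasi-adiabatic continuation of Hastings and Wen \cite{HW}. Bachmann, De Roeck and Fraas \cite{BDF} combine it with an order by order conjugation for quantum spin systems, and theirs is the construction closest to Section \ref{sec:bnf}. When the linear flow is periodic, the analogous integral over a period is standard for PDEs in the energy space; see Bambusi \cite{Bam}. Building approximate integrals from formal Lie series is also classical \cite{GG}.

For Theorem \ref{thm:nr} we use the linear independence of squared eigenfunctions, which is familiar from inverse spectral theory \cite{PT} and from control theory \cite{PS}. The last step of its proof is a qualitative version of \cite[Proposition 2.1]{BG}.

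\subsection{Sketch of the proofs}

Write the Hamiltonian as $H=Z+P$, with $Z$ quadratic, and let $S_t$ be the linear flow. The operation
\[
F\longmapsto\int_\R g(t)\,F\circ S_t\,\dd t,\qquad g\in L^1(\R),
\]
preserves the class of polynomials whose gradient maps $\Hh^1$ to itself. It multiplies a monomial of frequency $\omega$ by $\widehat g(\omega)$. The monomials to be removed all have $|\omega|\geq\beta$, and on this set $i/\omega$ is the Fourier transform of an integrable function. The cohomological equation is therefore solved without loss. A formal computation then gives a polynomial $J=I_j+O(\|u\|^{2p+2})$ whose bracket with $H$ is homogeneous of degree $2pm+2p+2$. Integrating in time proves Theorem \ref{thm:main}.

For Theorem \ref{thm:nr}, we show that $V\mapsto\sigma\cdot\Lambda(V)$ has no critical point when $\sigma\neq0$, so that it almost surely avoids the integers. Since $\Lambda_j-(2j-1)\to0$, a compactness argument provides the constant $\beta$.

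\medskip
\noindent\textbf{Organization of the article.} Section \ref{sec:nr} proves Theorem \ref{thm:nr}. Sections \ref{sec:ham} to \ref{sec:main} prove Theorem \ref{thm:main}; from Section \ref{sec:nr} they use only the textbook fact (S1).

\subsection{Notations}

Spaces of complex valued functions are regarded as real vector spaces, and $(u,v)=\Re\int_\R u\bar v\,\dd x$. We set $\widehat g(\omega)=\int_\R g(t)e^{-i\omega t}\,\dd t$. The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on fixed data such as $p$ and $V$, and $A\simeq B$ means $A\lesssim B\lesssim A$.

\section{Non-resonance condition}\label{sec:nr}

\subsection{Preliminaries on spectral analysis}

We use the following standard facts, in which $V$ and $W$ are real and bounded; see \cite{BS,Kato}.
\begin{itemize}
\item[(S1)] The operator $T+V$ is self-adjoint, with domain $\Hh^2$ and form domain $\Hh^1$. Its eigenvalues are simple, and $(\psi_j)$ is an orthonormal basis of $L^2$. By the min-max principle, $|\Lambda_j(V)-\Lambda_j(W)|\leq\|V-W\|_{L^\infty}$.
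\item[(S2)] The function $s\mapsto\Lambda_j(V+sW)$ is $\cC^1$, with derivative $\int_\R W\psi_{j,V+sW}^2\,\dd x$.
\item[(S3)] For integers $s\geq0$, one has $\|\sum c_kh_k\|_{\Hh^s}^2\simeq\sum k^s|c_k|^2$.
\end{itemize}

\begin{lem}\label{lem:asym}
If $V\in\Hh^1$, then $\Lambda_j(V)-(2j-1)\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
Let $s\in[0,1]$, $\psi=\psi_{j,sV}$ and $\lambda=\Lambda_j(sV)$. By (S1) we have $\lambda=2j+O(1)$, and so $\|\psi'\|_{L^2}^2+\|x\psi\|_{L^2}^2\lesssim j$. The function $E=(\psi')^2+(\lambda-x^2)\psi^2$ is integrable, and the eigenvalue equation gives $E'=2sV\psi\psi'-2x\psi^2$. Hence
\[
\|E\|_{L^\infty}\leq\|E'\|_{L^1}\lesssim j^{1/2}.
\]
For large $j$ and $x^2\leq j$ we have $\lambda-x^2\geq j/2$, so $\psi(x)^2\lesssim j^{-1/2}$, uniformly in $s$. Integrating (S2) over $s\in[0,1]$ yields
\[
|\Lambda_j(V)-(2j-1)|\lesssim j^{-1/2}\|V\|_{L^1}+\sup_{x^2>j}|V(x)|.
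\]
This tends to zero, because functions in $\Hh^1$ are integrable and vanish at infinity.
\end{proof}

\begin{lem}\label{lem:indep}
If $V$ is bounded and $\cC^1$, the functions $\psi_j^2$ are linearly independent.
\end{lem}

\begin{proof}
Set $U=x^2+V$ and $y_j=\psi_j^2$. From $\psi_j''=(U-\Lambda_j)\psi_j$ we obtain the classical identity
\[
y_j'''-4Uy_j'-2U'y_j=-4\Lambda_jy_j' .
\]
Suppose that a finite sum $\sum c_jy_j$ vanishes. The identity shows that $\sum c_j\Lambda_jy_j$ is constant, hence zero since it is integrable. By iteration, $\sum c_jf(\Lambda_j)y_j=0$ for every polynomial $f$. The $\Lambda_j$ are distinct, so Lagrange interpolation gives $c_j=0$ for all $j$.
\end{proof}

\subsection{Non-resonance condition}

\begin{proof}[Proof of Theorem \ref{thm:nr}]
The functions $e_k=h_k(\cdot\sqrt2)$ form an orthogonal basis of $L^2$. Dilations are bounded on $\Hh^3$ and $\mathbb E\sum k^3a_k^2g_k^2<\infty$. By (S3), almost surely $V\in\Hh^3\subset\Hh^1\cap\cC^2$.

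\smallskip
\noindent$\bullet$ \textbf{Step 1:} almost surely, $\sigma\cdot\Lambda(V)\notin\Z$ for all $\sigma\neq0$. There are countably many $\sigma$, so we fix one. For real $W\in\Hh^3$, (S2) gives
\[
D_k(W):=\frac{\dd}{\dd s}\Big|_{s=0}\sigma\cdot\Lambda(W+se_k)=\int_\R e_k\sum_j\sigma_j\psi_{j,W}^2\,\dd x .
\]
By Lemma \ref{lem:indep}, the sum is a nonzero element of $L^2$, so $D_k(W)\neq0$ for some $k$. The set where $\sigma\cdot\Lambda\in\Z$ is thus the union of the sets
\[
\mathcal B_k=\{W\in\Hh^3(\R;\R):\ \sigma\cdot\Lambda(W)\in\Z,\ D_k(W)\neq0\},\qquad k\geq1.
\]
These are Borel sets, since $\sigma\cdot\Lambda$ is continuous and $D_k$ is a pointwise limit of continuous functions. On a line of direction $e_k$, the points of $\mathcal B_k$ are isolated, hence countable. The variable $g_k$ has no atoms and is independent of $V-g_ka_ke_k$, so Fubini's theorem gives $\mathbb P(V\in\mathcal B_k)=0$.

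\smallskip
\noindent$\bullet$ \textbf{Step 2:} compactness. Fix $V\in\Hh^3$ with the property of Step 1, and suppose that Definition \ref{def:nr} fails for some $N,K$. Then there is a sequence of combinations
\[
c_1\Lambda_{j_1}+\dots+c_q\Lambda_{j_q}\longrightarrow0,
\]
with $c_l\in\Z\setminus\{0\}$, $\sum|c_l|\leq K$, $j_1<\dots<j_q$ and $j_1\leq N$. Along a subsequence, $q$ and the $c_l$ are constant, the indices $j_1,\dots,j_b$ are constant for some $b\geq1$, and the other indices tend to infinity. By Lemma \ref{lem:asym}, the fixed number $c_1\Lambda_{j_1}+\dots+c_b\Lambda_{j_b}$ is then a limit of integers. This contradicts Step 1.
\end{proof}

\section{Hamiltonian formalism}\label{sec:ham}

\subsection{Functional setting}

From now on $V$ is only real and bounded. Set $c=1+\|V\|_{L^\infty}$ and equip $X=\Hh^1$ with the norm
\[
\|u\|^2=\int_\R\big(|u'|^2+(x^2+V+c)|u|^2\big)\,\dd x=\sum_{j\geq1}(\Lambda_j+c)|u_j|^2 .
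\]
It is equivalent to the usual norm, with constants depending only on a bound for $\|V\|_{L^\infty}$. The first expression and the embedding $H^1\subset L^\infty$ give $\|uv\|\lesssim\|u\|\|v\|$. The second shows that the $\psi_j$ span a dense subspace of $X$, and that
\[
S_tu=e^{-it(T+V)}u=\sum_{j\geq1}e^{-it\Lambda_j}u_j\psi_j
\]
is a strongly continuous group of isometries of $X$, as it is of $L^2$.

We use $(\cdot,\cdot)$ to embed $L^2$ in the dual $X^*$, and we define gradients by $\dd F(u)v=(\nabla F(u),v)$. Then \eqref{NLS} reads $i\partial_tu=\nabla H(u)$, where
\[
H=Z+P,\qquad Z(u)=\frac12\sum_{j\geq1}\Lambda_j|u_j|^2,\qquad P(u)=\pm\frac1{2p+2}\int_\R|u|^{2p+2}\,\dd x .
\]
Solutions are understood to be continuous with values in $X$ and $\cC^1$ with values in $X^*$.

\subsection{Class of Hamiltonian functions}

\begin{defi}
For $n\geq0$, let $\cH_n$ be the space of smooth functions $F:X\to\R$ such that $F(0)=0$ and $\nabla F(u)=B(u,\dots,u)$ for some bounded $\R$-multilinear map $B:X^{2pn+1}\to X$. For $F\in\cH_n$ and any smooth $K:X\to\R$, we set
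\[
Y_F=-i\nabla F,\qquad\{K,F\}(u)=\dd K(u)\,Y_F(u).
\]
\end{defi}

An element of $\cH_n$ is a homogeneous polynomial of degree $2pn+2$, and
\begin{equation}\label{eq:size}
|F(u)|\leq C_F\|u\|^{2pn+2}.
\end{equation}
We have $I_j\in\cH_0$ because $\nabla I_j(u)=2u_j\psi_j$. We have $P\in\cH_1$ because $\nabla P(u)=\pm|u|^{2p}u$ and $X$ is an algebra. The function $Z$ is smooth on $X$ but is not in $\cH_0$; it will only occur as the first entry of a bracket.

\begin{lem}\label{lem:bracket}
If $F\in\cH_n$ and $G\in\cH_l$, then $\{F,G\}\in\cH_{n+l}$. Moreover, for every smooth $K$,
\begin{equation}\label{eq:jacobi}
\{\{K,F\},G\}=\{\{K,G\},F\}+\{K,\{F,G\}\}.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\{F,G\}=(\nabla F,-i\nabla G)$ in the direction $v$ is $\dd^2F(v,Y_G)-\dd^2G(v,Y_F)$. Second derivatives are symmetric, so
\[
Y_{\{F,G\}}=(\dd Y_F)Y_G-(\dd Y_G)Y_F .
\]
The right side comes from a bounded multilinear map $X^{2p(n+l)+1}\to X$, which proves the first claim. Next, $\{\{K,F\},G\}=\dd^2K(Y_F,Y_G)+\dd K\,(\dd Y_F)Y_G$. Exchanging $F$ and $G$ and subtracting gives \eqref{eq:jacobi}.
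\end{proof}

\begin{lem}\label{lem:chain}
Let $K=Z$ or $K=H$, and let $u$ solve $i\partial_tu=\nabla K(u)$. For $F\in\cH_n$,
\[
\frac{\dd}{\dd t}F(u(t))=-\{K,F\}(u(t)).
\]
\end{lem}

\begin{proof}
With $w=u(t+\tau)-u(t)$, we have
\[
\frac{F(u(t+\tau))-F(u(t))}{\tau}=\Big(\int_0^1\nabla F(u(t)+\theta w)\,\dd\theta,\ \frac w\tau\Big).
\]
As $\tau\to0$, the first entry tends to $\nabla F(u(t))$ in $X$, and the second to $-i\nabla K(u(t))$ in $X^*$. The limit is $(i\nabla F,\nabla K)=-\dd K\,Y_F$.
\end{proof}

\section{Birkhoff normal form theorem}\label{sec:bnf}

In this section $m\geq1$, and the frequencies are strongly $N,2pm+2$ non-resonant with constant $\beta$. The following lemma is the only place where small divisors appear.

\begin{lem}[Cohomological equation]\label{lem:coh}
Let $1\leq n\leq m$ and $F\in\cH_n$. There are $\chi,Q\in\cH_n$ such that
\[
\{Z,\chi\}+F=Q\qquad\text{and}\qquad\{Q,I_j\}=0\quad\text{for }j\leq N.
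\]
\end{lem}

\begin{proof}
Choose a real Schwartz function $\rho$ with $\widehat\rho(0)=1$ and $\widehat\rho(\omega)=0$ for $|\omega|\geq\beta$. The function
\[
\phi(t)=\int_{-\infty}^t\rho(\tau)\,\dd\tau-\mathbf 1_{t>0}
\]
decays rapidly at $\pm\infty$, has derivative $\rho$ away from $0$, and jumps by $-1$ at $0$. Define
\[
\chi(u)=\int_\R\phi(t)F(S_tu)\,\dd t,\qquad Q(u)=\int_\R\rho(t)F(S_tu)\,\dd t .
\]
If $\nabla F$ comes from the multilinear map $B$, then $\nabla\chi$ comes from
\[
(v^{(1)},\dots,v^{(2pn+1)})\longmapsto\int_\R\phi(t)\,S_{-t}B(S_tv^{(1)},\dots,S_tv^{(2pn+1)})\,\dd t .
\]
This map has norm at most $\|\phi\|_{L^1}\|B\|$, since the $S_t$ are isometries of $X$. Thus $\chi\in\cH_n$, and likewise $Q\in\cH_n$.

Fix $u\in X$. By Lemma \ref{lem:chain}, $f(t)=F(S_tu)$ is $\cC^1$, and $f$ and $f'$ are bounded. We differentiate $\chi(S_\tau u)=\int\phi(t)f(t+\tau)\,\dd t$ at $\tau=0$ and integrate by parts on each half-line:
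\[
-\{Z,\chi\}(u)=\int_\R\phi f'\,\dd t=f(0)-\int_\R\rho f\,\dd t=F(u)-Q(u).
\]

By continuity, it remains to check that $\{Q,I_j\}=0$ on the complex span of $\psi_1,\dots,\psi_M$, for each $M\geq N$. There $F$ is a finite sum $\sum F_{a,b}u^a\bar u^b$ over multi-indices with $|a|_1+|b|_1=2pn+2$, and
\[
Q(u)=\sum_{a,b}\widehat\rho\big((a-b)\cdot\Lambda\big)F_{a,b}\,u^a\bar u^b .
\]
A nonzero term has $|(a-b)\cdot\Lambda|<\beta$. By non-resonance, $a_j=b_j$ for all $j\leq N$. Such a term is invariant under the rotations $u_j\mapsto e^{-2i\theta}u_j$, which form the flow of $Y_{I_j}$.
\end{proof}

We need the normal form only as a formal series, and we state the theorem in terms of the quantity it produces.

\begin{thm}\label{thm:bnf}
For each $j\leq N$ there are $J_n\in\cH_n$, $1\leq n\leq m$, such that $J=I_j+J_1+\dots+J_m$ satisfies
\[
\{H,J\}=\{P,J_m\}\in\cH_{m+1}.
\]
\end{thm}

\begin{proof}
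Consider formal power series in an indeterminate $s$ whose coefficients are smooth functions on $X$. Call a series \emph{admissible} if its coefficient of $s^n$ lies in $\cH_n$ for every $n$. Given $\chi_n\in\cH_n$ for $1\leq n\leq m$, set
\[
LK=\sum_{n=1}^ms^n\{K,\chi_n\}.
\]
Since $L$ raises the order in $s$, the operators $e^{\pm L}$ are well defined and inverse to each other. By Lemma \ref{lem:bracket} they preserve admissible series. For admissible $F$ and any $K$, \eqref{eq:jacobi} gives $L\{K,F\}=\{LK,F\}+\{K,LF\}$. Leibniz's formula then yields
\begin{equation}\label{eq:auto}
e^{-L}\{K,F\}=\{e^{-L}K,e^{-L}F\}.
\end{equation}

\noindent$\bullet$ \textbf{Step 1:} the normal form. For $1\leq n\leq m$, the coefficient of $s^n$ in $e^L(Z+sP)$ is $\{Z,\chi_n\}+F_n$, where $F_n$ is the coefficient of $s^n$ in
\[
e^L(sP)+\sum_{k\geq2}\frac1{k!}L^{k-1}(LZ).
\]
Only $\chi_1,\dots,\chi_{n-1}$ enter $F_n$. Suppose that they have been chosen, with $\{Z,\chi_l\}\in\cH_l$ for $l<n$. Then $F_n\in\cH_n$ by Lemma \ref{lem:bracket}. Applying Lemma \ref{lem:coh} to $F_n$ gives $\chi_n,Q_n\in\cH_n$. Since $\{Z,\chi_n\}=Q_n-F_n\in\cH_n$, the induction continues. We obtain
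\[
e^L(Z+sP)=Z+\sum_{n=1}^ms^nQ_n+O(s^{m+1}),\qquad\{Q_n,I_j\}=0 .
\]

\noindent$\bullet$ \textbf{Step 2:} the modified action. Write $e^{-L}I_j=\sum_{n\geq0}s^nJ_n$, so that $J_0=I_j$ and $J_n\in\cH_n$. By \eqref{eq:auto}, Step 1 and $\{Z,I_j\}=0$,
\[
\{Z+sP,e^{-L}I_j\}=e^{-L}\{e^L(Z+sP),I_j\}=O(s^{m+1}).
\]
This says that $\{Z,J_0\}=0$ and $\{Z,J_n\}+\{P,J_{n-1}\}=0$ for $1\leq n\leq m$. Adding these identities gives $\{H,J\}=\{P,J_m\}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

For completeness, we first prove the usual a priori bound.

\begin{lem}[Global well-posedness]\label{lem:gwp}
There is $\varepsilon_0\in(0,1]$, depending only on $p$ and on a bound for $\|V\|_{L^\infty}$, such that for $\varepsilon=\|u^{(0)}\|_{\Hh^1}\leq\varepsilon_0$ equation \eqref{NLS} has a unique global solution, and $\|u(t)\|\lesssim\varepsilon$ for all $t\in\R$.
\end{lem}

\begin{proof}
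In terms of $v(t)=S_{-t}u(t)$, the equation is
\begin{equation}\label{eq:ode}
\partial_tv=S_{-t}Y_P(S_tv).
\end{equation}
The right side is continuous, and Lipschitz in $v$ on bounded subsets of $X$, uniformly in $t$. There is thus a unique maximal solution, which is global if it stays bounded.

The $L^2$ norm is conserved because $(u,Y_P(u))=0$. Since $Z\circ S_t=Z$, equation \eqref{eq:ode} gives $\frac{\dd}{\dd t}Z(u)=\frac{\dd}{\dd t}Z(v)=\{Z,P\}(u)$. Lemma \ref{lem:chain} gives $\frac{\dd}{\dd t}P(u)=-\{Z,P\}(u)$, as $\{P,P\}=0$. Hence
\[
2H(u)+c\|u\|_{L^2}^2=\|u\|^2+2P(u)
\]
is conserved. Choose $\delta>0$ such that $|2P(u)|\leq\frac12\|u\|^2$ for $\|u\|\leq\delta$. As long as $\|u(t)\|\leq\delta$, we have $\|u(t)\|^2\leq3\|u^{(0)}\|^2$. If $\|u^{(0)}\|\leq\delta/2$, the norm therefore never reaches $\delta$, and this bound holds for all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
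Let $j\leq N$ and let $J$ be given by Theorem \ref{thm:bnf}. By \eqref{eq:size} and Lemmas \ref{lem:chain} and \ref{lem:gwp}, we have for all $t\in\R$
\[
|J(u(t))-I_j(u(t))|\lesssim\varepsilon^{2p+2},\qquad
\Big|\frac{\dd}{\dd t}J(u(t))\Big|=|\{P,J_m\}(u(t))|\lesssim\varepsilon^{2pm+2p+2},
\]
with constants depending on $p,N,m,V$. Consequently,
\[
|I_j(u(t))-I_j(u(0))|\lesssim\varepsilon^{2p+2}\big(1+|t|\varepsilon^{2pm}\big).
\]
Since $pm\geq r$ and $\varepsilon\leq1$, the last factor is at most $2$ when $|t|\leq\varepsilon^{-2r}$.
\end{proof}

\appendix
\section{Appendix: the order of non-resonance}\label{app}

We show that strong $N,r$ non-resonance does not in general give the bound $C\varepsilon^{2p+2-\nu}$ for $|t|<\varepsilon^{-2r}$. This example is not used in the proofs above.

Take $V=0$, $p=1$, $r=2$ and $N=1$. The frequencies $2j-1$ are positive and distinct integers, so they are strongly $1,2$ non-resonant. Let $u^{(0)}=\eta(h_2+h_3)$ with $\eta>0$ small, so that $\varepsilon\simeq\eta$ and $u_1(0)=0$. For $t\geq0$, Lemma \ref{lem:gwp} and \eqref{eq:ode} give $\|v(t)-u^{(0)}\|\lesssim t\eta^3$. Inserting this in \eqref{eq:ode}, we find
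\[
\partial_tv_1=\mp i\eta^3\sum_{a,b,d\in\{2,3\}}e^{2it(1+d-a-b)}\int_\R h_1h_ah_bh_d\,\dd x+O(t\eta^5).
\]
The only term that does not oscillate is $a=b=2$, $d=3$. Its coefficient $\kappa=\int h_1h_2^2h_3\,\dd x$ is a nonzero multiple of
\[
\int_\R x^2(2x^2-1)e^{-2x^2}\,\dd x=\frac18\sqrt{\frac\pi2}.
\]
Thus $|u_1(t)|=|\kappa|t\eta^3+O(\eta^3+t^2\eta^5)$. At the time $t=\eta^{-3/2}<\varepsilon^{-4}$ we get $|u_1(t)|^2\simeq\varepsilon^3$, which is not $O(\varepsilon^{4-\nu})$ when $\nu<1$.

\begin{thebibliography}{99}

\bibitem{AK} C. Abou Khalil, \emph{Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator}, arXiv:2211.13076.

\bibitem{AKB} C. Abou Khalil and J. Bernier, \emph{Almost conservation of the harmonic actions for fully discretized nonlinear Klein--Gordon equations at low regularity}, arXiv:2406.12363.

\bibitem{BDF} S. Bachmann, W. De Roeck and M. Fraas, \emph{The adiabatic theorem and linear response theory for extended quantum systems}, Comm. Math. Phys. 361 (2018); arXiv:1705.02838.

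\bibitem{Bam} D. Bambusi, \emph{Nekhoroshev theorem for small amplitude solutions in nonlinear Schr\"odinger equations}, Math. Z. 230 (1999), 345--387.

\bibitem{BG06} D. Bambusi and B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem{BS} F. A. Berezin and M. A. Shubin, \emph{The Schr\"odinger Equation}, Kluwer, 1991.

\bibitem{BG} J. Bernier and B. Gr\'ebert, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy space}, J. \'Ec. polytech. Math. 9 (2022), 681--745.

\bibitem{BGRi} J. Bernier, B. Gr\'ebert and G. Rivi\`ere, \emph{Dynamics of nonlinear Klein--Gordon equations in low regularity on $\mathbb S^2$}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 40 (2023).

\bibitem{BGRo} J. Bernier, B. Gr\'ebert and T. Robert, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\mathbb T)$}, arXiv:2305.05236.

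\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{GG} A. Giorgilli and L. Galgani, \emph{Formal integrals for an autonomous Hamiltonian system near an equilibrium point}, Celestial Mech. 17 (1978), 267--280.

\bibitem{GIP} B. Gr\'ebert, R. Imekraz and \'E. Paturel, \emph{Normal forms for semilinear quantum harmonic oscillators}, Comm. Math. Phys. 291 (2009), 763--798.

\bibitem{HW} M. B. Hastings and X.-G. Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B 72 (2005), 045141.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

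\bibitem{PS} Y. Privat and M. Sigalotti, \emph{The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent}, arXiv:0809.2889.

\end{thebibliography}

\end{document}
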